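\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newcommand{\Fop}{\mathcal F}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Vv}{\mathcal V}
\newcommand{\ph}{\mathfrak P}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\OR}{\mathrm{Ord}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ex}{\mathrm{exit}}
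\newcommand{\rS}{\mathrm r\Sigma}

\begin{document}
\title{The fine structure of operator mice\\ from a single comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Schlutzenberg and Trang that iterable $\Fop$-premice have the basic fine structural properties when the operator $\Fop$ almost condenses finely. Universality, solidity, condensation and the initial segment condition all follow from one phalanx comparison. The Dodd-Jensen property is used only on branches that do not drop, so one never has to show that a copy map formed after a drop in the phalanx is a near embedding.
\end{abstract}

\tableofcontents

\section{Introduction}

Core model induction arguments build mice relative to an operator $\Fop$, which replaces Jensen's $\mathcal J$ at successor levels. To keep such a construction going, one needs its models to be solid, universal and condensing, and its extenders to be unique and to satisfy the initial segment condition (ISC). Schlutzenberg and Trang \cite{ST} found a property of $\Fop$, \emph{fine condensation}, under which iterability guarantees all of this. We give a new proof of their theorem, stated below as Theorem \ref{thm:main}.

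Their proof follows the classical one \cite{FSIT,outline,SSZ}. For each property, a mouse $M$ is compared with a phalanx, the tree on the phalanx is lifted to $M$, and the weak Dodd-Jensen property excludes the unwanted outcomes. That last step needs the lifting maps to be near embeddings, even after drops, and this is the hardest part of \cite{ST}. It requires extending the propagation lemma of \cite{SS} to phalanxes and, in one case, a further analysis of definable cofinalities of projecta. For ordinary mice, Schlutzenberg \cite{fsfni} avoids Dodd-Jensen and assumes only normal iterability, but his proof, by generalized bicephali, is considerably longer.

We do not try to exclude the dropping outcomes by lifting. In each of them, some non-dropping iterate of $M$ is a proper segment of a premouse, or an iterate of such a segment. An iterate of this kind already has good fine structure, and that information can be brought back to $M$. The result is one dichotomy, Proposition \ref{prop:main}, from which the four properties follow quickly. Besides the near embedding arguments just mentioned, this removes from the proof the preservation of $\nu$ by copy maps, closeness of extenders to the auxiliary models of the phalanx, copying into arbitrary proper segments, and the separate comparison for universality.

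The main tool is the pair $(z,\zeta)$ describing the least theory missing from $M$. This pair and its preservation by ultrapowers are due to Schlutzenberg \cite[\S2]{extmax}, \cite[\S3]{fsfni}. It is remarked in \cite[\S3.8]{ST} that, together with arguments from \cite{fsfni}, it could replace the troublesome uses of Dodd-Jensen; that route is not taken there. We give a short proof of the preservation theorem, from a lemma which also shows that universality passes back from an iterate to $M$. Several other ingredients are borrowed. Our ISC argument uses the phalanx of \cite[\S10]{FSIT}. The treatment of anomalous extenders follows \cite{SSZ}, Lemma \ref{lem:DJ} is part of the argument of \cite{NS}, and the handling of type 3 and superstrong extenders comes from \cite{mim,fsfni,ST}.

Section \ref{sec:core} contains the material on $(z,\zeta)$, which involves neither $\Fop$ nor iterability. Section \ref{sec:mice} sets up the comparison and proves the theorem.

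\subsection{Conventions and Notation}\label{sec:conv}

The background theory is $\mathsf{ZF}$, and undefined terms are as in \cite{ST}. So extenders have Mitchell-Steel indexing and may be superstrong, and \emph{opm} abbreviates \emph{operator-premouse}. Fix an operator $\Fop$ above $b\in\mathrm{HC}$, over $\mathcal B$, which almost condenses finely.

The base of our premice is $A$. Hulls include $A$, and embeddings fix $A$ pointwise unless they are said only to be above $b$. A \emph{subset of $\alpha$} is a subset $X$ of $A^{<\om}\times\alpha^{<\om}$, and $X\rest\beta$ is its part below $\beta$. A \emph{cardinal} is $\om$ or an $A$-cardinal. Definability over $N$ refers to $\mathfrak C_0(N)$ and allows parameters. We put $N^{(\mu)}=\Ult_0(N|\mu,F^{N|\mu})$ if $N|\mu$ has an active extender, and $N^{(\mu)}=N$ otherwise.

For an extender $E$ on a sequence, $\ex(E)$ is the segment with top extender $E$, and $\delta(E)$ is its largest cardinal. So $E$ has type 2 iff $\nu(E)>\delta(E)$. Two extenders are \emph{compatible} if they agree below the smaller of their $\nu$'s. The ISC implies:
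\begin{itemize}
\item[(W)] $E\rest\xi\in\ex(E)$ whenever $\xi\le\delta(E)$ and $\xi<\nu(E)$.
\end{itemize}
A \emph{pseudo-premouse} \cite[\S10]{FSIT} satisfies the premouse axioms except for the ISC for its top extender $F$; instead, the trivial completion of $F\rest\delta(F)$ is indexed on a proper segment. It satisfies (W) and is iterated like a type 2 premouse. A \emph{bicephalus} \cite[\S9]{FSIT} is a pair of active premice with the same passive part, of which both or neither have type 2. It is \emph{non-trivial} if they differ.

For a successor $N$ let $\rho^-(N)=\rho_\om^{N^-}$. Recall these axioms for an opm $N$, the last two for successors. A Q-opm may fail (O3).
\begin{enumerate}[label=(O\arabic*)]
\item Proper segments of $N$ are $\om$-sound and ${<\om}$-condensing.
\item If $\alpha<\rho^-(N)$ then every subset of $\alpha$ in $N$ is in $N^-$.
\item $N=\Hull_1^N(N^-\cup\{N^-\}\cup q^N)$ for a finite set $q^N$ of ordinals above $\OR^{N^-}$, whose transitive solidity witnesses are in $N$.
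\end{enumerate}
Here $N$ is \emph{${<\om}$-condensing} if the following holds. Let $H$ be a $(k+1)$-sound, soundly projecting potential opm and $\pi:H\to N$ a near $k$-embedding, with $\mu=\rho_{k+1}^H\le\crit(\pi)$ and $\mu<\rho_{k+1}^N$. Then $H\pins N^{(\mu)}$, or $H\in P$ for some $P\pins N^{(\mu)}$ with $P^-=H^-$. A $k$-sound opm $N$ is \emph{$k$-relevant} if it is a limit, or $k=\om$, or $\rho_{k+1}^N<\rho^-(N)$.

Call a weak $k$-embedding $\pi:N\to N'$ above $b$ \emph{rooted} if $\pi\circ\sigma$ is a near $k$-embedding for some $k$-tight $\sigma:L\to N$ with $L$ a $k$-relevant $\Fop$-premouse. (A $k$-tight map is a composition of degree $k$ ultrapower maps by weakly amenable extenders.) We use three consequences of the hypothesis on $\Fop$. In each, $\pi:N\to N'$ maps a successor Q-opm to a successor $\Fop$-premouse. In the last two, $N^-$ is an $\Fop$-premouse.
\begin{enumerate}[label=(C\arabic*),start=0]
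\item If $\pi$ is elementary and above $b$, then $N$ is an $\Fop$-premouse.
\item Let $N$ be a $k$-sound opm. If $\pi$ is a $k$-embedding, or $N$ is $k$-relevant and $\pi$ is a rooted weak $k$-embedding, then $N=\Fop(N^-)$ or $N\in\Fop(N^-)$.
\item If $\pi$ is a $0$-embedding and $\rho_1^N\le\OR^{N^-}$, then there are an opm $N^*$, equal to or belonging to $\Fop(N^-)$, and a $0$-embedding $N^*\to N$ fixing $N^-\cup\{N^-\}$ pointwise, such that every $\Sigma_1^N$ subset of $N^-$ is $\Sigma_1^{N^*}$.
\end{enumerate}

\begin{rem}\label{rem:reading}
In two respects we read the hypothesis as it is used in the proof in \cite{ST}, rather than as it is printed there. First, its definition has the side condition $N^-\in\mathrm{dom}(\Fop)$, which that proof takes for granted. So do we; it is automatic if $\Fop$ is total. Second, in proving ${<\om}$-condensation, \cite{ST} applies the first case of (C1) to a \emph{near} $k$-embedding. We do so once, at the same point and for the same map. Nothing else depends on this second reading.
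\end{rem}

We import the following facts. The first is the only result we take from \cite{ST}; it says that the axioms survive hulls and ultrapowers, and does not involve $\Fop$ or iterability. The others are standard facts about extenders, whose proofs do not depend on how successor levels are formed.
\begin{enumerate}[label=(I\arabic*)]
\item \cite[\S\S2.4--2.6]{ST} An $\rS_{k+1}$ hull of a $k$-sound opm $N$ containing $\vec p_k$ collapses to a $k$-sound Q-opm, which is an opm if $k>0$, and the uncollapse is a near $k$-embedding. (For type 3, assume $\Ult_0(N,F^N)$ is wellfounded.) A wellfounded $k$-tight image of a $k$-relevant opm is a $k$-relevant opm, provided that for successors the critical points are below $\rho^-$.
\item \cite[\S\S4--5]{FSIT} \L o\'s's theorem and the Shift Lemma hold. If $E$ is \emph{close} to $N$, that is, weakly amenable with each measure $E_a$ being $\Sigma_1^N$, then every $\rS_{n+1}$ subset of $\crit(E)$ over $\Ult_n(N,E)$ is $\rS_{n+1}^N$.
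\item \cite[Lemma 1.3]{SS} If an $n$-maximal tree on a premouse is copied to an $n$-maximal tree along a near $n$-embedding, then the copy maps are near embeddings. (We never apply this to a phalanx.)
\item \cite[proof of Theorem 3.11]{outline} Under choice, a comparison of countable structures of length $\om_1+1$ uses compatible extenders on its two sides, with arbitrarily large countable critical point.
\end{enumerate}

\section{The solid core}\label{sec:core}

Throughout this section $k<\om$, and $M$ is a $k$-sound Q-opm with $\rho=\rho^M=\rho_{k+1}^M<\rho_k^M$. All $\rS_{k+1}$ hulls and theories include $\vec p_k^M$.

Each true $\rS_{k+1}$ statement is verified at a least \emph{stage}. For $k=0$ the stages are the levels of the stratification of $M$, and for $k>0$ they are the $\rS_k$ theories of the ordinals below $\rho_k^M$. The statements with parameters in a given set that are verified by a given stage form an element of $M$. A $k$-embedding maps stages cofinally to stages. The assertion ``$\varphi$ is verified no later than $\psi$'' is itself $\rS_{k+1}$, so a theory determines its own prewellordering by stages.

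\subsection{Missing theories}

\begin{dfn}
For $x\in[\rho_k^M]^{<\om}$ and $\om\le\alpha\le\min x$, let $t^M(x,\alpha)=\Th_{k+1}^M(\alpha\cup x)$, coded as a subset of $\alpha$. List $x$ in decreasing order. Say that $x$ is \emph{solid} if $t^M(x\rest i,x_i)\in M$ for all $i<|x|$. Order the pairs $(x,\alpha)$ lexicographically as sequences $x^\frown\langle\alpha\rangle$, with proper initial segments coming first. Let $(z,\zeta)=(z^M,\zeta^M)$ be least with $t^M(z,\zeta)\notin M$. The \emph{solid core} of $M$ is the collapse of $\Hull_{k+1}^M(\zeta\cup z)$.
\end{dfn}

Since $(z,\zeta)\le(p_{k+1}^M,\rho)$, we have $\rho\le\zeta<\rho_k^M$.

\begin{lem}\label{lem:z}
\begin{enumerate}
\item $(z,\zeta)$ is the unique pair such that $z$ is solid, $\zeta$ is a limit, $t(z,\alpha)\in M$ for $\om\le\alpha<\zeta$, and $t(z,\zeta)\notin M$.
\item\label{z:top} If $x$ is solid and $t(x,\alpha)\notin M$, then $x\ins z$ and $z\setminus x\sub\alpha$.
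\item\label{z:rho} If some subset of $\rho$ not in $M$ is $\rS_{k+1}$ in parameters from $\zeta\cup z$, then $\zeta=\rho$. If $\zeta=\rho$ then $z=p_{k+1}^M$.
\item\label{z:cof} The uncollapse map of the solid core is a $k$-embedding, and $\zeta$ is a cardinal of the solid core.
\end{enumerate}
\end{lem}
\begin{proof}
If $(y,\beta)\le(x,\alpha)$, then either $y\cup\beta\sub(x\rest i)\cup x_i$ for some $i$, or $x\ins y$ and $(y\setminus x)\cup\beta\sub\alpha$. Also $(z\cup\{\alpha\},\alpha)<(z,\alpha+1)$, and these two pairs have the same theory. This gives 1 and 2.

If $\rho<\zeta$, a set as in 3 is computed from some $t(z,\alpha)\in M$, a contradiction. If $\zeta=\rho$, then $p_{k+1}^M\le z$ by definition, and $(z,\rho)\le(p_{k+1}^M,\rho)$.

The hull contains the stage of each statement in $t(z,\zeta)$. These stages are cofinal, as $t(z,\zeta)\notin M$, so the uncollapse is a $k$-embedding. If $\zeta$ were collapsed in the solid core, then $\zeta\sub\Hull_{k+1}(\alpha\cup z)$ for some $\alpha<\zeta$, and $t(z,\alpha)$ would compute $t(z,\zeta)$.
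\end{proof}

\begin{lem}\label{lem:solid}
Let $M$ be an opm.
\begin{enumerate}
\item If $M$ is a successor, then $\Hull_{k+1}(\zeta\cup z)$ contains $M^-$. If it is a $k$-relevant successor, then $\zeta<\rho^-(M)$.
\item If $\zeta=\rho$, then $M$ is $(k+1)$-solid.
\item If $M$ is not $k$-relevant, then it is $(k+1)$-sound.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M$ be a successor. As $M^-$ is sound, it is contained in $\Hull_1(\rho^-\cup\{M^-\})$. So $\rho_1^M\le\rho^-$ by (O3), and for $k>0$ parts 1 and 3 follow from $\rho\le\zeta<\rho_k^M\le\rho^-$. Let $k=0$. The hull is cofinal, so it contains $M^-$. By (O3) and \ref{lem:z}(\ref{z:top}), $q^M\ins z$. So if $\zeta\ge\rho^-$, then the hull is $M$, and $\zeta=\rho$ by \ref{lem:z}(\ref{z:rho}). This proves 1, and reduces 3 to 2.

For 2, let $\alpha\in z$ and $Y=\Hull_{k+1}(\alpha\cup z\setminus(\alpha+1))$. The theory of $Y$ is in $M$, so $Y\ne M$, and we need the collapse of $Y$ to be in $M$. By (O3) we may assume $\alpha\le\OR^{M^-}$. If $M$ is admissible, or has a cardinal in $(\alpha,\OR^{M^-}]$, then the theory lies in an admissible segment, which computes the collapse. Otherwise $k=0$ and $M$ has no top extender. Also $Y\sub M^-$, since for a successor we now have $\alpha\ge\rho^-$, so $M^-\in Y$ would give $Y=M$. A critical point of the uncollapse would be sent to a cardinal above $\alpha$, so there is none. Thus $Y$ is a proper segment of $M$ with its top predicates removed, and this is in $M$.
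\end{proof}

\begin{dfn}
Let $S$ be the solid core of $M$ and $\bar z$ the collapse of $z$. Say that $M$ is \emph{settled} if $\zeta=\rho$, $\bar z$ is solid in $S$, and $S$ contains every subset of $\rho$ in $M$.
\end{dfn}

If $M$ is settled, then $S=\mathfrak C_{k+1}(M)$ and $M$ is $(k+1)$-universal. Moreover $\rho^S=\zeta^S=\rho$, since the $\rS_{k+1}^S$ bounded subsets of $\rho$ lie in $M|\rho\sub S$. So if $M$ and $S$ are opms, both are $(k+1)$-solid.

\subsection{The solid core and iterations}

An \emph{iteration} $j:M\to N$ is a wellfounded linear iteration of degree $k$, by weakly amenable extenders with increasing critical points. The main example is a part of a branch without drops. The next lemma uses the idea of \cite[Theorem 6.2, Claim 5]{FSIT}, that weak amenability answers $\crit(E)$ many questions at once.

\begin{lem}\label{lem:chain}
Let $j:M\to N=\Ult_k(M,E)$, $\alpha<\rho_k^M$ and $\alpha'=\sup j``\alpha$. Let $T'\in N$ be a subset of $\alpha'$, prewellordered by a relation in $N$, and let $T=j^{-1}[T']$. Suppose that $T$ is a union of sets $c\in M$ such that $j(c)\rest\alpha'$ is an initial segment of $T'$. Then $T\in M$.
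\end{lem}
\begin{proof}
Let $\theta=\crit(E)$. Represent $T'$, its order and $\alpha'$ with respect to $E_a$ by a function in $M$, whose value at $u$ is an ordered subset $T_u$ of some $\alpha_u\le\alpha$. We may assume $j(\alpha_u)\le\alpha'$ for all $u$. Let $c(u,w)$ be the largest initial segment of $T_u$ contained in $T_w$. For almost all $u$, the sets $c(u,w)$ are wellordered by inclusion as $w$ varies. Otherwise the $\mathsf{ZF}^-$ model $M||\theta^{+M}$ would contain a function choosing descending sequences of $w$'s, and $T'$ would be illfounded.

Call $c\in M$ \emph{correct} if $c\sub T_w$ for almost all $w$. This means $j(c)\sub T'$, and so implies $c\sub T$. There are only $\theta$ many sets $c(u,w)$, so by weak amenability the union $D$ of the correct ones is in $M$. We show $T\sub D$.

Let $\varphi\in c$, with $c$ as in the hypothesis. Pick $u$ as above such that $c_u=c\rest\alpha_u$ contains $\varphi$ and is an initial segment of $T_u$; almost every $u$ will do. Then $c_u$ is correct, so $c_u\sub c(u,w)$ for almost all $w$. The least set $c(u,w)$ containing $c_u$ is therefore contained in almost every $T_w$. So it is correct, and $\varphi\in D$.
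\end{proof}

\begin{lem}[Schlutzenberg]\label{lem:pres}
Let $j:M\to N$ be an iteration.
\begin{enumerate}
\item If $t^M(x,\alpha)\notin M$, then $t^N(j(x),\sup j``\alpha)\notin N$.
\item If $t^M(x,\alpha)\in M$, then $t^N(j(x),j(\alpha))\in N$.
\end{enumerate}
Hence $\rho^N\le\sup j``\rho^M$ and $(z^N,\zeta^N)=(j(z^M),\sup j``\zeta^M)$.
\end{lem}
\begin{proof}
1. For one ultrapower apply Lemma \ref{lem:chain}, with the order by stages and with $c$ the set of statements verified by some stage. At a limit, if the theory were in the direct limit, it would be the image of a set in an earlier model, and the earlier theory would be a restriction of that set.

2. Consider one ultrapower, with critical point $\theta$. Let $t$ and $t'$ be the two theories. Then $t'$ is the union of the images of the stages of $t$, so it is an initial segment of $j(t)$. Suppose $[a,f]\in j(t)\setminus t'$, where $\mathrm{rg}(f)\sub t$. Then $\mathrm{rg}(f)$ is cofinal in $t$, so $t'$ is the downward closure of $j``\mathrm{rg}(f)=j(f)``[\theta]^{|a|}$, and $t'\in N$. In this case $t'$ has a cofinal subset of size $\theta$ in $N$. Later critical points exceed $\theta$, so from then on each theory is the image of the previous one. This takes care of limits.
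\end{proof}

\begin{cor}\label{cor:drop}
Let $M$ be $(k+1)$-sound and $j:M\to N$ a non-trivial iteration with $\rho^M\le\crit(j)$. Then $\zeta^N=\rho^M$, $j$ is the uncollapse map of the solid core of $N$, and $N$ is not $(k+1)$-sound. In particular, if two dropping branches have the same last model, then their iteration maps from the last drops are equal.
\end{cor}

\begin{lem}\label{lem:descent}
If $j:M\to N$ is an iteration and $N$ is settled, then $M$ is settled.
\end{lem}
\begin{proof}
Let $M_\alpha$, $E_\alpha$ and $j_\alpha:M\to M_\alpha$ be the models, extenders and maps. Let $\mu_\alpha=\zeta^{M_\alpha}=\sup j_\alpha``\zeta^M$, and let $S_\alpha$ be the solid core of $M_\alpha$. By Lemma \ref{lem:pres}, $\rho^{M_\alpha}<\mu_\alpha$ would give $\rho^N<\zeta^N$. So $\mu_\alpha=\rho^{M_\alpha}$ is a cardinal of $M_\alpha$.

If $\crit(E_\alpha)\ge\mu_\alpha$, then $S_{\alpha+1}=S_\alpha$ and $\mu_{\alpha+1}=\mu_\alpha$. Otherwise $S_{\alpha+1}=\Ult_k(S_\alpha,E_\alpha)$. For the generators of $E_\alpha$ are below $\mu_{\alpha+1}$, the ordinals below $\mu_{\alpha+1}$ are represented by functions in $M_\alpha|\mu_\alpha$, and the hull of $M_\alpha$ contains cofinally many stages. So the hull of $M_{\alpha+1}$ consists of the $[a,f]$ with $f$ given by parameters in the hull of $M_\alpha$. At limits, $S_\lambda$ is the direct limit. Thus the solid core of $N$ is an iterate of $S_0$, and $\bar z$ is solid in $S_0$ by Lemma \ref{lem:pres}(1).

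Let $X\in M$ be a subset of $\mu_0$, and $X_\alpha=j_\alpha(X)\rest\mu_\alpha$. As $N$ is settled, there is a least $\alpha$ with $X_\alpha\in S_\alpha$. It is not a limit, as in the proof of \ref{lem:pres}(1). If $\alpha=\beta+1$, then $\crit(E_\beta)<\mu_\beta$. Apply Lemma \ref{lem:chain} to $S_\beta$, with $T'=X_\alpha$ ordered by largest ordinal coordinate, and with the sets $c=X_\beta\rest\gamma$ for $\gamma<\mu_\beta$. It gives $X_\beta\in S_\beta$, a contradiction. So $\alpha=0$.
\end{proof}

\section{$\Fop$-mice}\label{sec:mice}

\subsection{Hulls and iterates of $\Fop$-premice}

We first check that the structures to be compared are $\Fop$-premice. A map $\pi$ between squashes of type 3 structures extends, by the Shift Lemma, to a map $\pi^+$ between the ultrapowers by their top extenders. For other types put $\pi^+=\pi$.

\begin{lem}\label{lem:F}
Let $\pi:N\to M$ be $\Sigma_0$-elementary and above $b$, where $N$ is a Q-opm and $M$ is a segment of an $\Fop$-iterable $\Fop$-premouse.
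\begin{enumerate}
\item Every proper segment of $N$ is an $\Fop$-premouse.
\item If $N$ is an $n$-relevant opm and $\pi$ is a rooted weak $n$-embedding, then $N$ is an $\Fop$-premouse.
\item\label{F:small} Suppose $N,M$ are successors, $\pi(N^-)=M^-$, and $\pi$ fixes $A\cup\mu$ pointwise, where $\mu<\rho^-(M)$. Then either $\mu<\rho^-(N)$ or $\Fop(N^-)\pins M^{(\mu)}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The map $\pi^+$ is elementary on proper segments, and sends them to segments of $M$ or of an iterate. Apply (C0).

2. We may assume $N$ is a successor and, by (C0), that $n<\om$. Then $N$ defines a subset of $\rho_{n+1}^N<\rho^-(N)$ which is not in $N^-$. So $N\notin\Fop(N^-)$ by (O2), and (C1) applies.

3. We have $\pi(\rho^-(N))=\rho^-(M)$, so $\rho^-(N)\ge\mu$. If they are equal, apply the ${<\om}$-condensation of $M^-$ to $\pi\rest N^-$. The segments of $M^{(\mu)}$ below $\mu^+$ are $\Fop$-premice, by iterability, and so is $N^-$. This rules out the second alternative in condensation. So $N^-\pins M^{(\mu)}$, and the next segment is $\Fop(N^-)$.
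\end{proof}

\begin{lem}\label{lem:core}
Let $M$ be a $k$-relevant, $\Fop$-iterable $\Fop$-premouse with $\rho_{k+1}^M<\rho_k^M$. Then its solid core $H$ is a $k$-relevant $\Fop$-premouse.
\end{lem}
\begin{proof}
Let $\pi:H\to M$ be the uncollapse, $\mu=\zeta^M$ and $t=t^M(z,\mu)$. Subsets of $\mu$ in $H$ are in $M$, so $t\notin H$ and $\rho_{k+1}^H\le\mu$. If $M$ is a limit, use \ref{lem:F}(1). Otherwise $\pi(H^-)=M^-$ and $\mu<\rho^-(M)$, by Lemma \ref{lem:solid}. If $k>0$ let $H^*=H$, and if $k=0$ let $H^*$ be given by (C2). In both cases $t$ is definable over $H^*$, which equals or belongs to $\Fop(H^-)$. As $t\notin M$, \ref{lem:F}(\ref{F:small}) gives $\mu<\rho^-(H)$. Then (O2) gives $H^*=\Fop(H^-)$.

It remains to see, for $k=0$, that the map $\sigma:H^*\to H$ from (C2) is onto. Let $q=\pi\sigma(q^{H^*})$. The solidity witnesses for $q^{H^*}$ are transitive, so their theories are ranked by ordinals in $H^*$. As $\pi\sigma$ is a $0$-embedding, the corresponding theories for $q$ are initial segments of the images of these ranked sets. So $q$ is solid in $M$. By (O3) for $H^*$, $t$ is $\Sigma_1^M$ in $q$ and parameters from $M^-\cup\{M^-\}$. So \ref{lem:z}(\ref{z:top}) gives $z\sub q\cup(\OR^{M^-}+1)$. Hence $\mathrm{rg}(\sigma)$ includes $\mu\cup\pi^{-1}(z)$, which generates $H$.
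\end{proof}

\subsection{Phalanxes}

\begin{dfn}\label{dfn:ph}
Fix the following data.
\begin{enumerate}[label=--]
\item $M$ is an $m$-relevant $\Fop$-premouse, where $m\le\om$, or an $\Fop$-pseudo-premouse, with $m=0$.
\item $H$ is a structure of the same kind, $k$-relevant for some finite $k\le m$, and $\mu<\min(\OR^H,\rho_m^M)$ is a cardinal of $H$.
\item $\pi:H\to M'$ is a near $k$-embedding fixing $\mu$ pointwise. Here $M'=M$, or else $M$ is a pseudo-premouse, $M'=\Ult_0(M,F^M)$, $\mu<\nu(F^M)$ and $\pi(\mu)=\OR^M$.
\end{enumerate}
Then $H|\mu=M||\mu$, and every subset of $\mu$ in $H$ is in $M$. If $\mu$ is a cardinal of $M$, let $\kappa=\mu$. Otherwise $\mu=\kappa^{+H}$ for a cardinal $\kappa$ of $M$, and we let $R\pins M$ be least with $\mu\le\OR^R$ and $\rho_\om^R=\kappa$.

A tree on the \emph{phalanx} $\ph$ begins with $H$ at degree $k$, and uses extenders of length greater than $\mu$. It follows the usual rules, with two exceptions. An extender with critical point below $\kappa$ is applied to $M$, at degree $m$. One with critical point $\kappa<\mu$ is applied to $R$, at the largest possible degree. A branch starting at $R$ counts as \emph{dropping}.

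If $R=M|\mu$ has type 3, there is no such degree. We then take ultrapowers of $R$ at degree $0$ without squashing, until the branch drops in model. These models, and their top extenders $G$, are \emph{anomalous}. We set $\nu(G)=\delta(G)$. Such a $G$ extends $F^R$ and fails (W). Its critical point is below $\kappa$, so it is always applied to $M$.
\end{dfn}

Because $\mu<\rho_m^M$, we have:
\begin{equation}\label{eq:agree}
\text{if $M|\mu$ is active, $\Ult_m(M,F^{M|\mu})$ and $M^{(\mu)}$ agree up to their common $\mu^+$.}
\end{equation}
Note also that an extender applied to a successor $N$ has critical point below $\rho^-(N)$, since its domain is a segment of $N^-$. So a model to which a branch drops is relevant at the new degree, and by (I1) so are its iterates.

\begin{lem}\label{lem:close}
In a tree on $M$ or on $\ph$, every extender is close to the model to which it is applied, except possibly those applied to the auxiliary models $M,R$ of $\ph$.
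\end{lem}
\begin{proof}
We argue by induction, as in \cite[Lemma 6.1.5]{FSIT}. Let $E=E_\alpha$ have critical point $\theta$ and be applied to $M^*\ins M_\beta$. Then $\ex(E_\beta)\ins M^*$, so we may assume $\beta<\alpha$. If $E_a\in M_\eta$ for some $\eta\in(\beta,\alpha]$, then $E_a$ is a subset of $\ex(E_\beta)$ lying in the ultrapower of $\ex(E_\beta)$ by $E_\beta$. So it is $\Sigma_1$ over $\ex(E_\beta)$, hence over $M^*$.

Otherwise $E$ is the top extender of $M_\alpha$. Consider the $E_\xi$ with $\xi\ge\beta$ used on the branch to $\alpha$, from its last drop in model onward. They have $\nu(E_\xi)>\theta$, and $\theta$ is in the range of the branch map, so their critical points exceed $\theta$. They are close by induction. They are applied at degree $0$, since $E_a$ is not in the resulting models. So $E_a$ is $\Sigma_1$ over the model $P\ins M_\eta$ to which the first of them is applied, and $\eta\ge\beta$. If $\eta>\beta$, then $P\pins M_\eta$ and $E_a\in M_\eta$, which was excluded. So $\eta=\beta$, and $P\ins M^*$ because $E$ is total on $P$.
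\end{proof}

\subsection{Copying}

We need only the weak form of the copying construction.

\begin{lem}\label{lem:copy}
\begin{enumerate}
\item Let $\tau:N\to N'$ be a rooted weak $m$-embedding, with $N$ an $m$-relevant $\Fop$-premouse. Then an $\Fop$-$(d,\om_1+1)$-strategy for $N'$, where $d\ge m$, pulls back to an $\Fop$-$(m,\om_1+1)$-strategy for $N$.
\item In Definition \ref{dfn:ph}, an $\Fop$-$(m,\om_1+1)$-strategy for $M$ pulls back to one for $\ph$.
\end{enumerate}
Suppose $\Tt$ lifts to $\Vv$ and $b^\Tt$ does not drop. Then $b^\Vv$ does not drop in model, and there is a rooted weak embedding $\pi_\infty:M^\Tt_\infty\to M^\Vv_\infty$ commuting with the iteration maps. If the two roots have the same degree $n$, then $b^\Vv$ does not drop in degree, and $\pi_\infty$ is an $n$-embedding if the root map is.
\end{lem}
\begin{proof}
In 2, the root maps are the identity on $M$ and $R$, and $\pi$ on $H$. If $M'\ne M$, then $\Vv$ begins with $F^M$. To each node $\alpha$ of $\Tt$ we assign a node $\alpha'$ of $\Vv$, a segment $N_\alpha\ins M^\Vv_{\alpha'}$, and a weak $\deg^\Tt(\alpha)$-embedding $\pi_\alpha:M^\Tt_\alpha\to N_\alpha$.

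The copy $E^*_\alpha$ of $E_\alpha$ is defined as follows. If $E_\alpha$ is not the top extender, then $E^*_\alpha=\pi_\alpha^+(E_\alpha)$. Should this not be on the sequence of $N_\alpha$, we first \emph{insert} $F^{N_\alpha}$ into $\Vv$. If $E_\alpha$ is the top extender, then $E^*_\alpha=F^{N_\alpha}$, unless $\eta=\pi^+_\alpha(\nu(E_\alpha))<\nu(F^{N_\alpha})$. In that case $E_\alpha$ has type 3 and $\eta$ is a cardinal of $N_\alpha$, and we use the trivial completion of $F^{N_\alpha}\rest\eta$, which is on the sequence by the ISC. We maintain:
\begin{enumerate}[label=(\roman*)]
\item For $\beta<\alpha$, $\pi_\alpha^+$ agrees with $\pi_\beta^+$ on the universe of $\ex(E_\beta)$, and $\xi<\nu(E_\beta)$ iff $\pi_\alpha^+(\xi)<\nu(E^*_\beta)$. If $\Vv$ uses $E^*_\beta$, then $\pi^+_\alpha(\lh(E_\beta))\ge\lh(E^*_\beta)$.
\item $\pi_\alpha$ is rooted, as witnessed by the iteration map from the last drop, if there is one, and otherwise by the map from the root (preceded by the witness for $\tau$).
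\item $N_\alpha=M^\Vv_{\alpha'}$ and $\deg^\Vv(\alpha')\ge\deg^\Tt(\alpha)$, or else $N_\alpha$ is an elementary image of $R$.
\end{enumerate}

Let $E_\alpha$ be applied to $M^*\ins M^\Tt_\beta$, and let $N^*$ be $\pi^+_\beta(M^*)$, or $N_\beta$ if $M^*=M^\Tt_\beta$. By (i), $E^*_\alpha$ is a legal move, and $\Vv$ applies it to some $P$ with $N^*\ins P$. This happens at the node $\beta'$, unless there was an insertion at stage $\beta$ and $\crit(E_\alpha)\ge\nu(F^{M^\Tt_\beta})$. Then it happens at the inserted node, and both trees drop in model.

If $P=N^*$, let $N_{\alpha+1}$ be the ultrapower; its degree is at least that used in $\Tt$. Otherwise $N^*$ is an image of $R$. It projects to a cardinal below $\rho_0^P$, so it is in the domain of the ultrapower map, and we let $N_{\alpha+1}$ be its image. Either way we have a near $\deg^\Tt(\alpha+1)$-embedding $i^*:N^*\to N_{\alpha+1}$, and we put
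\[ \pi_{\alpha+1}([a,f])=i^*(\pi^+_\beta(f))(\pi^+_\alpha(a)). \]
The Shift Lemma applies, also when $M^*=R$, because $E^*_\alpha$ measures the images of all sets measured by $E_\alpha$. It gives (i), and commutativity gives (ii). At a drop, (ii) uses that $\pi^+_\beta$ is elementary on proper segments, and that a weak $(n+1)$-embedding is a near $n$-embedding.

There is one exception. If $M^*=R$ and $E^*_\alpha$ is superstrong, then $i_{E^*_\alpha}(R)\pins\ex(E^*_\alpha)$, and the last clause of (i) would fail. We then do not use $E^*_\alpha$. We let $\alpha+1$ \emph{share} the current node of $\Vv$, with $N_{\alpha+1}=i_{E^*_\alpha}(R)$ and $\pi_{\alpha+1}$ as above. Since $\nu(E^*_\alpha)$ is a cardinal of $\ex(E^*_\alpha)$, the next extender of $\Vv$ has $\nu$ at least $\nu(E^*_\alpha)$, so copies of extenders applied to $\alpha$ still go to this node. Copies of those applied to $\alpha+1$ drop to segments of $N_{\alpha+1}$. The heights of the targets decrease, so this occurs only finitely often in a row.

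A branch of $\Vv$ departs from the tree order of $\Tt$ only at inserted or shared nodes, and it then drops in model. So at a limit stage, a tail of the chosen branch of $\Vv$ determines a cofinal branch of $\Tt$, and we take direct limits. By (ii) and Lemma \ref{lem:F}, the countable stages of $\Tt$ give $\Fop$-premice, apart from the ISC for anomalous and pseudo-premice.

If $b^\Tt$ does not drop, its critical points are sent below the relevant projecta, and it meets no inserted or shared node. This gives the last assertions; $\pi_\infty$ is cofinal if the root map is, by commutativity.
\end{proof}

The same construction applies to pseudo-premice, and to bicephali, where each extender is copied as an extender of the head it belongs to.

\subsection{Weak Dodd-Jensen}\label{sec:DJ}

Let $M$ be countable and $m$-relevant, with a near $m$-embedding above $b$ into an $\Fop$-$(d,\om_1,\om_1+1)^*$-optimally iterable structure, where $d\ge m$. Applying Lemma \ref{lem:copy}(1) round by round gives an $\Fop$-strategy $\Sigma_0$ for those stacks of $m$-maximal trees on $M$ whose completed rounds do not drop. From now on we form trees in $L[\Sigma_0,x]$, where the real $x$ codes $M$ and an enumeration $\langle e_n\rangle_{n<\om}$ of $\rho_0^M$. So choice is available. We compare maps on $M$ lexicographically along this enumeration.

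\begin{lem}\label{lem:DJ}
$M$ has an $\Fop$-$(m,\om_1+1)$-strategy $\Sigma$ with the following property. If $\Vv$ is countable and via $\Sigma$, $b^\Vv$ does not drop, and $\sigma:M\to M^\Vv_\infty$ is an $m$-embedding, then $i^\Vv\le_{\mathrm{lex}}\sigma$.
\end{lem}
\begin{proof}
Consider pairs $(s,\tau)$, where $s$ is a countable non-dropping stack via $\Sigma_0$ and $\tau$ is a near $m$-embedding of $M$ into its last model. Say $(s',\tau')$ \emph{improves} $(s,\tau)$ at $n$ if $s'$ extends $s$, with iteration map $i$, and $\tau'$ agrees with $i\tau$ on $e_0,\dots,e_{n-1}$ while $\tau'(e_n)<i\tau(e_n)$. Start with the identity. Improve at $0$ as long as possible, then at $1$, and so on. Each phase is finite, as direct limits are wellfounded. In the limit the values at each $e_n$ stabilize. Since $M=\Hull_1^M(\rho_0^M)$, we get a pair $(s,\tau)$ with no improvement.

Let $\Sigma$ be the pullback under $\tau$ of the strategy for the next round after $s$. Given $\Vv$ and $\sigma$, the final copy map $\pi_\infty$ is a near $m$-embedding by (I3). If $\sigma<_{\mathrm{lex}}i^\Vv$, then $\pi_\infty\sigma$ would improve $(s,\tau)$.
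\end{proof}

\subsection{Comparison}

Take the data of Definition \ref{dfn:ph}, with $M$ countable and $\Sigma$ as above. We compare $\ph$ with $M$ by least disagreement. This gives $\Uu$ on $M$ via $\Sigma$, and $\Tt$ on $\ph$, lifting to $\Vv$ via $\Sigma$. All successor levels are given by $\Fop$, so every disagreement is between extenders. As in \cite{ST}, if both extenders are non-empty and exactly one has type 2, we use only the other at that stage.

\begin{lem}\label{lem:incomp}
Non-anomalous extenders used on opposite sides are incompatible. Hence the comparison terminates at a countable stage.
\end{lem}
\begin{proof}
Consider a stage at which the disagreement is at $\gamma$. Afterwards, a side is passive at $\gamma$, unless it did not move and has a type 2 extender there, or it used a superstrong extender and its new model has height $\gamma$. That model has type 2 or is anomalous. In both exceptions no type 2 extender was used at that stage. So non-anomalous extenders of equal length used at different stages have different types. Those used at the same stage are distinct. Thus no such extender is used on both sides.

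Now let $E,E'$ be compatible with $\nu(E)<\nu(E')$. Then $\lh(E)\le\lh(E')$. If $\lh(E)<\lh(E')$, then $E$ was used first, so $\lh(E)$ is a cardinal of $\ex(E')$. But $E\rest\nu(E)\in\ex(E')$ by (W), and it collapses $\lh(E)$. If the lengths are equal, then $\delta(E)=\delta(E')=\delta$, and (W) likewise excludes $\nu(E)=\delta$. So the least generator of $E'$ that is at least $\nu(E)$ lies strictly between $\delta$ and $\lh(E)$. It is the critical point of the factor map, hence a cardinal of the ultrapower by $E$, which is impossible. Termination follows from (I4).
\end{proof}

\begin{dfn}
A structure is \emph{low} if it is a proper segment of a model of $\Tt$ or $\Uu$, or a non-anomalous model of one of them whose branch drops in model or starts at $R$.
\end{dfn}

Every subset of $\mu$ in a model of $\Tt$ is in $H$, and so in $M$. Every subset of $\mu$ in a model of $\Uu$ is in $M$, using (\ref{eq:agree}) if $\Uu$ begins with $F^{M|\mu}$.

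\begin{lem}\label{lem:low}
Let $N$ be low and $n$-sound.
\begin{enumerate}
\item Some ${<\om}$-condensing opm has a near $n$-embedding into $N$.
\item If $n<\om$, every $\rS_{n+1}^N$ subset of $\mu$ is in $M$.
\item If $\mu\le\zeta^N<\rho_n^N$, computed at degree $n<\om$, then $N$ is settled.
\end{enumerate}
\end{lem}
\begin{proof}
All three are clear for proper segments. Otherwise let $Q$ be the model at the last drop in model, counting $R$. The later degrees are at least $n$, by Corollary \ref{cor:drop}. This gives 1, by (O1).

2. If the extender $E$ applied to $Q$ has critical point at least $\mu$, then by closeness the set is definable over $Q$. So it belongs to a model of the tree, and hence to $M$. Otherwise $Q=R$ and $\crit(E)=\kappa$, and the set is definable over the ultrapower of $R$ by $E$. Ordinals below $\mu=\kappa^{+R}$ are represented using the generator $\kappa$, so the set is definable over $(R,E_a)$ for some $a$. Finally $E_a\in M$. In $\Uu$ this holds by closeness. In $\Tt$ it holds because $E_a$ is the restriction to $R$ of a measure of the copy of $E$, and that copy is weakly amenable to $M$.

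3. We may assume that $N$ has degree $n$. Let $Q'$ be the model at the last drop in model or degree. By Corollary \ref{cor:drop}, $Q'$ is the solid core of $N$ and $\rho_{n+1}^{Q'}=\zeta^N\ge\mu$. So the extenders leading from $Q'$ to $N$ are close. They add no $\rS_{n+1}$ subsets of $\zeta^N$, so $\rho^N=\zeta^N$ and $N$ is settled.
\end{proof}

\begin{prop}\label{prop:main}
One of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a non-dropping branch, with iteration map $j:M\to N$, such that $N$ is low.
\item $b^\Tt$ starts at $H$ and does not drop, and $M^\Tt_\infty\ins M^\Uu_\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
The last model of a dropping branch is unsound or anomalous, so it is not a proper segment of the other last model. An anomalous model fails (W), so it is not equal to it either. If both branches dropped, the last models would be equal, and by Corollary \ref{cor:drop} the extenders used at the last drops would be compatible. Anomalous extenders cause no drop, so this contradicts Lemma \ref{lem:incomp}. Hence one side does not drop and ends with a segment $N$ of the other side's last model.

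Suppose (a) and (b) fail. Then $N$ is an iterate of $M$, so it is $m$-sound and not low. So it is the last model of both trees, neither branch drops, and both start at $M$. Let $i=i^\Tt$ and $j=i^\Uu$. By Lemma \ref{lem:DJ}, $j\le_{\mathrm{lex}}i$ and $\pi_\infty i=i^\Vv\le_{\mathrm{lex}}\pi_\infty j$. So $i=j$, and the first extenders $G$ of $b^\Tt$ and $E$ of $b^\Uu$ are compatible.

By Lemma \ref{lem:incomp}, $G$ is anomalous. Let $e:R\to\ex(G)$ be the branch map. Then $E\rest\kappa=G\rest\kappa=F^R\rest\kappa$, and this collapses $\mu$. If $\lh(E)>\mu$, then $\mu$ is a cardinal of $\ex(E)$, contradicting (W). So $E=F^R$. Write $j=j'\circ i_E$ and $i=i'\circ i_G$. The Shift Lemma map $\tilde e:\Ult_m(M,E)\to\Ult_m(M,G)$ agrees with $e$ on the subsets of $\kappa$ in $R$. Now $i'\circ\tilde e=j'$, since both maps fix $\kappa$ pointwise and they agree on $\mathrm{rg}(i_E)$. As $\crit(i')\ge e(\kappa)$, the first extenders of $e$ and $j'$ are compatible. They have critical point $\kappa$, so they are not anomalous, a contradiction.
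\end{proof}

\subsection{Solidity and condensation}

Recall that a $k$-sound $\Fop$-premouse is \emph{$\Fop$-$(k+1)$-fine} if it is $(k+1)$-universal and its core $\mathfrak C_{k+1}$ is a $(k+1)$-solid $\Fop$-premouse. The hypothesis on $\Fop$ is understood as in Remark \ref{rem:reading}.

\begin{tm}[Schlutzenberg, Trang]\label{thm:main}
Suppose that $\Fop$ is an operator above $b\in\mathrm{HC}$, over $\mathcal B$, and that it almost condenses finely. Say \emph{$k$-iterable} for $\Fop$-$(k,\om_1,\om_1+1)^*$-optimally iterable.
\begin{enumerate}
\item If $k<\om$ and $M$ is a $k$-sound, $k$-iterable $\Fop$-premouse, then $M$ is $(k+1)$-solid and $\Fop$-$(k+1)$-fine.
\item If $M$ is an $\om$-sound, $\om$-iterable $\Fop$-premouse, then $M$ is ${<\om}$-condensing.
\item If $M$ is a $0$-iterable $\Fop$-pseudo-premouse, then $M$ is an $\Fop$-premouse.
\item Every $0$-iterable $\Fop$-bicephalus is trivial.
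\end{enumerate}
\end{tm}

\begin{proof}
Since $\mathcal B\models\mathsf{DC}$, each structure has a countable elementary hull above $b$, whose successor levels are given by $\Fop$, by (C0). So in proving a first order statement we may assume that the structure is countable and that \S\ref{sec:DJ} applies.

\medskip\noindent\emph{Part 1.}
We may assume that $\rho_{k+1}^M<\rho_k^M$ and, by Lemma \ref{lem:solid}, that $M$ is $k$-relevant; otherwise $M$ is $(k+1)$-sound. By Lemma \ref{lem:core}, the solid core $H$ is an $\Fop$-premouse. So it suffices to show that $M$ is settled, which is a first order statement. Let the enumeration $\langle e_n\rangle$ begin with $z=z^M$, in decreasing order. Apply Proposition \ref{prop:main} with $m=k$, $\mu=\zeta^M$ and the uncollapse map $\pi$. Let $\pi(\bar z)=z$.

In case (a), $\zeta^N\ge\mu$. So $N$ is settled by Lemma \ref{lem:low}, and $M$ is settled by Lemma \ref{lem:descent}.

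In case (b), let $i:H\to N=M^\Tt_\infty$ be the iteration map. Then $\crit(i)\ge\mu$, so
\[ t^N(i(\bar z),\mu)=t^M(z,\mu)\notin M. \]
By Lemma \ref{lem:low}, $N$ is not low. As it is $k$-sound, $N=M^\Uu_\infty$ and $b^\Uu$ does not drop. Let $j=i^\Uu$. The displayed theory is not in $N$, so by Lemma \ref{lem:pres},
\[ (j(z),\sup j``\mu)=(z^N,\zeta^N)\le(i(\bar z),\mu). \]
On the other hand $\pi_\infty(i(\bar z))=i^\Vv(z)\le\pi_\infty(j(z))$, by Lemma \ref{lem:DJ}. Hence $i(\bar z)=j(z)$ and $\sup j``\mu=\mu$.

It follows that $\crit(j)\ge\mu$. For suppose the first extender $E$ of $b^\Uu$ has critical point $\theta<\mu$. Then $\theta^{+M}\le\nu(E)\le j(\theta)<\mu$, while $j(\theta^{+M})\ge\lh(E)\ge\mu$, a contradiction.

So $M$, $N$ and $H$ have the same subsets of $\mu$. Since $i(z^H)=z^N=i(\bar z)$, $\bar z$ is solid in $H$. Finally, take an $\rS_{k+1}^M$ subset of $\rho^M$ which is not in $M$. It is $\rS_{k+1}$ over $N$, hence over $H$ by closeness. So it is $\rS_{k+1}^M$ in parameters from $\mu\cup z$, and $\mu=\rho^M$ by \ref{lem:z}(\ref{z:rho}). Thus $M$ is settled.

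\medskip\noindent\emph{Part 2.}
Suppose $\pi:H\to M$ is a counterexample at level $k$, with $\mu=\rho_{k+1}^H<\rho_{k+1}^M$. It is determined by the theory $t=\Th^M_{k+1}(\mu\cup\pi(\vec p^H_{k+1}))\in T_{k+1}^M$. We have $H\in M|\mu^{+M}$, and ``$t$ gives a counterexample'' is a $\Sigma_1$ assertion about $t$. So the existence of a counterexample at level $k$ is expressed by an $\rS_{k+2}$ sentence $\chi$, and we may assume that $M$ is countable.

If $\mu=\OR^H$, then $H=M||\mu\pins M^{(\mu)}$. So $\mu<\OR^H$. If $H$ is a limit, it is an $\Fop$-premouse by \ref{lem:F}(1). If it is a successor, then $H=\Fop(H^-)$ or $H\in\Fop(H^-)$, by (C1); this is the step mentioned in Remark \ref{rem:reading}. Then $\Fop(H^-)\pins M^{(\mu)}$ would give the conclusion of condensation, so $\mu<\rho^-(H)$ by \ref{lem:F}(\ref{F:small}). Hence $H$ is $k$-relevant, and $H=\Fop(H^-)$ by (O2).

Let $m\le\om$ be largest with $\mu<\rho_m^M$. Then $m>k$, and $M$ is $m$-relevant. Apply Proposition \ref{prop:main}. Case (a) is impossible, as $\chi$ would pass from $M$ to $N$, and then to the condensing opm of Lemma \ref{lem:low}(1).

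So (b) holds. Suppose $\Tt$ is non-trivial. By Corollary \ref{cor:drop}, $M^\Tt_\infty$ is not $(k+1)$-sound. So it equals $M^\Uu_\infty$ and $b^\Uu$ drops. The same corollary then gives compatible extenders, contradicting Lemma \ref{lem:incomp}. So $H\ins M^\Uu_\infty$.

Suppose $\Uu$ uses an extender of length $\lambda>\mu$, so that $\lambda\le\OR^H$. If $H\pins M^\Uu_\infty$, then $\lambda$ is a cardinal of $M^\Uu_\infty$, although $H$ projects to $\mu$. If $H=M^\Uu_\infty$, then the final degree $n$ of $\Uu$ exceeds $k$, and $\mu=\rho_{k+1}^H\ge\rho_n^H\ge\lambda$. Both are absurd. So $M^\Uu_\infty$ is $\Ult_m(M,F^{M|\mu})$ if $M|\mu$ is active, and $M$ otherwise. Its $(k+1)$st projectum exceeds $\mu$, so $H$ is a proper segment of it, lying below $\mu^+$. By (\ref{eq:agree}), $H\pins M^{(\mu)}$, a contradiction.

\medskip\noindent\emph{Part 3.}
Let $F=F^M$ and $\delta=\delta(F)$, and let $\gamma$ be the index of the trivial completion of $F\rest\delta$. The ISC holds for natural lengths $\eta\le\delta$, because it holds in $M|\gamma$. A generator $\mu>\delta$ of $F$ is the critical point of the factor map from $\Ult_0(M,F\rest\mu)$ to $\Ult_0(M,F)$. So it is $\delta^+$ of the former model, and $\mu\ge\gamma$. We claim that for each such $\mu$:
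\begin{itemize}
\item[$(*)$] $\mu=\gamma$, or the trivial completion of $F\rest\mu$ is on the sequence of $M$, or it has natural length $\mu$ and is on the sequence of $M^{(\mu)}$.
\end{itemize}
This suffices. Given a natural length $\eta\in(\delta,\nu(F))$, apply $(*)$ to the least generator $\mu\ge\eta$. The last two alternatives are those of the ISC. If $\mu=\gamma$, then $\eta=\delta+1$, and $F\rest\eta$ and $F\rest\delta$ both have length $\gamma$. So $F\rest\eta$ has type Z.

Suppose $(*)$ fails at $\mu$. It is a $\Sigma_2$ statement, and being a generator is $\Pi_1$. So we may assume that $M$ is countable and is the $\Sigma_1$ hull of $\{\mu,\delta,\gamma,\nu(F)\}$. The $\Sigma_1$ theory of these parameters is then a subset of $\om$ which is not in $M$. By Lemma \ref{lem:low}(2), $M$ has no $0$-embedding into a low structure.

Let $G=F\rest\mu$ and $H=\Ult_0(M,G)$. Apply Proposition \ref{prop:main} with $k=m=0$ and the factor map $\pi:H\to\Ult_0(M,F)$. Case (a) is impossible. Let $i:H\to N$ be the map given by (b). As $N$ is not low, $N=M^\Uu_\infty$ and $b^\Uu$ does not drop. Let $j=i^\Uu$. By Lemma \ref{lem:DJ}, $j\le_{\mathrm{lex}}i\circ i_G$ and $\pi_\infty\circ i\circ i_G=i^\Vv\le_{\mathrm{lex}}\pi_\infty\circ j$. So $j=i\circ i_G$. As $\crit(i)\ge\mu$, the first extender $E$ of $b^\Uu$ agrees with $G$ below $\min(\nu(E),\mu)$. If $\lh(E)>\mu$, then $\mu$ is a cardinal of $\ex(E)$. There are three cases.

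If $\nu(E)>\mu$, then $G\in\ex(E)$ by (W). So $G\in H$, which is impossible, as $G$ collapses $\mu^{+H}$.

If $\nu(E)=\mu$, then $E$ is the trivial completion of $G$, and $\delta(E)=\mu$. So no extender of length greater than $\mu$ precedes $E$ in $\Uu$. By (\ref{eq:agree}), $E$ is on the sequence of $M^{(\mu)}$, and $(*)$ holds.

If $\nu(E)<\mu$, then $\lh(E)\le\nu(E)^{+H}\le\mu$. So $E=F^{M|\mu}$, $\delta\le\nu(E)$, and $\mu$ is $\delta^+$ of $\Ult_0(M,E)$. If the factor map from this model to $H$ is the identity, then $E$ is the trivial completion of $G$. Otherwise its critical point is a cardinal in $[\nu(E),\mu)$, so equals $\delta$. Then $E$ is the trivial completion of $F\rest\delta$, and $\mu=\gamma$. Again $(*)$ holds, a contradiction.

\medskip\noindent\emph{Part 4.}
This is the argument of \cite[\S9]{FSIT}. Compare a countable non-trivial bicephalus with itself. At each stage, take the least index at which distinct extenders (one possibly empty) can be chosen from the two sides, and apply the rule about type 2 to them. The two heads of a bicephalus both have type 2 or both do not, so the proof of Lemma \ref{lem:incomp} applies, and the comparison ends with, say, $M^\Tt_\infty\ins M^\Uu_\infty$.

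Neither side has a non-trivial bicephalus at the height of $M^\Tt_\infty$, since otherwise distinct extenders could still be chosen. Non-dropping iterates of a non-trivial bicephalus are non-trivial, so $b^\Tt$ drops. Then $M^\Tt_\infty$ is unsound, so it equals $M^\Uu_\infty$, and $b^\Uu$ drops too. This contradicts Corollary \ref{cor:drop} and Lemma \ref{lem:incomp}.
\end{proof}

\end{document}
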